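\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\actsfromleft}{\curvearrowright}
\newcommand{\actsfromright}{\curvearrowleft}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\fo{{\mathfrak o}}
\def\rH{{\mathrm H}}
\def\rK{{\mathrm K}}
\def\Burn{\mathrm{Burn}}
\def\CH{\mathrm{CH}}
\def\Cr{\mathrm{Cr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\IJ{\mathrm{IJ}}
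\def\JJ{\mathrm{J}}
\def\ch{\mathrm{ch}}
\def\td{\mathrm{td}}
\def\id{\mathrm{id}}

\title{Transcendental lattices and Burnside invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the curve-localized Burnside invariants of Kresch, Tanimoto, and Tschinkel to all dimensions $\ge 3$, and sharpen them for threefolds. We obtain obstructions to linearizability and to stable linearizability, including an unconditional proof of a criterion of Cavenaghi, Katzarkov, and Kontsevich.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Our starting point is the paper \cite{KTT} of Kresch, Tanimoto, and Tschinkel. To a rationally connected complex threefold $X$ with an action of a finite group $G$, and a curve $C$ of positive genus, they attach a class in a group $\Burn_3^C(G)$, built from the Burnside symbols of \cite{BnG} and the factors $\JJ(C)$ of the intermediate Jacobian. Their main theorem \cite[Theorem 4.1]{KTT} says that this class is an equivariant birational invariant.

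One purpose of such invariants is to show that an action is not \emph{linearizable}, i.e., not equivariantly birational to a linear action on projective space. The strength of this one comes from the fact that the action on the Jacobian of a curve of genus $\ge 2$ tells us which elements fix the curve pointwise. That fact fails in genus one, where all symbols of an involution vanish \cite[Example 4.2]{KTT}. Its analog fails in higher dimensions, e.g., for symplectic automorphisms of K3 surfaces. For arbitrary $n=\dim(X)$, Cavenaghi, Katzarkov, and Kontsevich \cite[Section 4]{CKK} have shown, \emph{assuming} a conjectural blow-up formula for Chen--Ruan quantum cohomology, that a linearizable action satisfies
\begin{equation}
\label{eqn:CKK}
\sum_{i-j=n-2}h^{i,j}(X^g)\ \le \sum_{i-j=n-2}h^{i,j}(X),\qquad g\in G.
\end{equation}

We recover the missing information from equivariant K-theory. Each indecomposable summand of the transcendental lattice of $X$ carries an \emph{inertia group}. This group is preserved by blow-ups, and for a summand created by a blow-up it is the generic stabilizer of the center (Theorem~\ref{thm:inertia}). Our results are as follows.
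\begin{itemize}
\item Theorem~\ref{thm:main} extends \cite[Theorem 4.1]{KTT} to rationally connected varieties of any dimension $n\ge 3$ and, after discarding finitely many simple Hodge structures, to arbitrary smooth projective varieties. For $n=3$ the new class determines all the classes of \cite{KTT} and is strictly finer.
\item Corollary~\ref{coro:lin} proves \eqref{eqn:CKK} unconditionally, in an integral form: the transcendental lattices of the fixed locus form an orthogonal direct summand of the transcendental lattice of $X$.
\item Theorem~\ref{thm:stable} concerns elements $g$ of prime power order. It shows that \eqref{eqn:CKK} holds even for \emph{stably} linearizable actions, and that the sum of the geometric genera of the divisors fixed by $g$ is a stable birational invariant of $n$-dimensional varieties.
\item Section~\ref{sect:appl} gives applications in every dimension. It also shows that the invariant of \cite{KTT} is not a stable invariant, and that Theorem~\ref{thm:stable} extends neither to polarized lattices nor to Hodge structures of smaller level.
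\end{itemize}
We do not know whether Theorem~\ref{thm:stable} holds for elements of arbitrary order.

Several ingredients come from earlier work. Our symbols and relations are modeled on \cite{KTT}. Transcendental lattices replace intermediate Jacobians in the work of Kulikov \cite{Kul} and Gu\'er\'e \cite{Gue} on fourfolds without group action. For threefolds, torsors under the intermediate Jacobian give another way to see translations of elliptic curves \cite{HT}, \cite{CTT}. For surfaces, fixed curves of positive genus obstruct stable linearizability, by Bogomolov and Prokhorov \cite{BP}. Proposition~\ref{prop:factor} adapts to equivariant K-theory the decompositions of the diagonal used by Voisin \cite{Voi}, \cite[Appendix]{Shi} and Shen \cite{Shen}.

\section{Generalities}
\label{sect:gen}

\subsection*{Notation}
The ground field is $k=\bC$, the group $G$ is finite, and
\[
n\ge 3,\qquad m:=n-2.
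\]
The letters $X$, $X'$ denote connected smooth projective varieties of dimension $n$ with a faithful action. Groups act on varieties from the right, hence on function fields and cohomology from the left. Equivariant birationality is denoted by $\sim_G$. \emph{Stable} birationality and linearizability allow products with projective spaces carrying the trivial action.

\subsection*{Hodge lattices}
The \emph{level} of a Hodge structure is the maximum of $|i-j|$ with $h^{i,j}\ne 0$. Let $S$ be a simple polarizable rational Hodge structure, and $V$ a direct sum of polarizable ones. We write $V_S$ for the sum of all substructures of $V$ isomorphic to Tate twists of $S$, and put $\mu_S(V):=\dim(V_S)/\dim(S)$. For smooth projective $W$ we abbreviate $\rH^*(W):=\rH^*(W,\bQ)$. The subspaces $\rH^*(W)_S$ are respected by algebraic correspondences, and vanish when the level of $S$ exceeds $\dim(W)$.

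A \emph{Hodge lattice} is a torsion-free integral Hodge structure $T$ with an integer-valued polarization, not necessarily unimodular. A \emph{summand} always means an orthogonal direct summand which is a Hodge substructure. The following argument is due to Eichler and Kneser \cite{Kne}.

\begin{lemm}
\label{lemm:unique}
A Hodge lattice $T$ is the orthogonal direct sum of its indecomposable summands, and every summand is a sum of some of these.
\end{lemm}

\begin{proof}
The polarization and the Weil operator define a Euclidean metric on $T\otimes\mathbb R$, for which the projection $e$ onto any summand is orthogonal. By discreteness, $T$ is generated by the vectors $x$ which are not sums of two nonzero lattice vectors orthogonal in this metric. Such a vector satisfies $ex\in\{0,x\}$. So all the projections $e$ commute, and form a finite Boolean algebra.
\end{proof}

\subsection*{Transcendental lattices}
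Fix a set $\Sigma$ of isomorphism classes of simple Hodge structures of weight $m$ and level $m$, and put
\[
V(W):=\bigoplus_{S\in\Sigma}\rH^*(W)_S.
\]
If $F$ is smooth projective of dimension $m$, then $V(F)$ lies in the primitive part of $\rH^m(F)$. We obtain a Hodge lattice
\[
T(F):=V(F)\cap \bigl(\rH^m(F,\bZ)/\mathrm{torsion}\bigr),
\]
polarized by $(-1)^{m(m-1)/2}$ times the cup product. It is unchanged by blow-ups, so it depends only on $k(F)$, and automorphisms of $k(F)$ act on it. If $T(F)\ne0$, then $p_g(F)>0$. In that case $F$ is not uniruled, so the subfield $k(F)$ of $k(F\times\bP^1)$ is intrinsic.

We call $X$ \emph{admissible} if no member of $\Sigma$ occurs in $\rH^m(X)$. This is a birational property. If $h^{m,0}(X)=0$, e.g., if $X$ is rationally connected, then $X$ is admissible for the \emph{maximal} choice of $\Sigma$. Any $X$ becomes admissible after finitely many members of $\Sigma$ are removed.

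Twists of members of $\Sigma$ can occur in $\rH^*(X)$ only in degrees $n-2$, $n$, $n+2$. So for admissible $X$, hard Lefschetz shows that $V(X)$ lies in $\rH^n(X)$ and is primitive. We put
\[
T(X):=V(X)\cap \bigl(\rH^n(X,\bZ)/\mathrm{torsion}\bigr)=\bigoplus_{\delta\in\Delta(X)}T_\delta,
\]
polarized by $(-1)^{n(n-1)/2}$ times the cup product and twisted to have weight $m$. Here the $T_\delta$ are the indecomposable summands. They are permuted by $G$, with stabilizers $G_\delta$.

Let $\varrho\colon X'\to X$ be the blow-up of a smooth invariant center of codimension $\ge2$. For each $m$-dimensional component $Z$ of the center, let $\pi_Z\colon E_Z\to Z$ be the exceptional divisor over $Z$, with inclusion $j_Z$ into $X'$. By the blow-up formula, $\varrho^*$ and the maps $j_{Z*}\pi_Z^*$ give an equivariant orthogonal decomposition
\begin{equation}
\label{eqn:blowup}
T(X')=T(X)\oplus\bigoplus_Z T(Z),
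\end{equation}
with projections $\varrho_*$ and $-\pi_{Z*}j_Z^*$. The polarizations agree, because $j_{Z*}\pi_Z^*$ changes the sign of the cup product and $\binom n2-\binom m2$ is odd.

\subsection*{Equivariant correspondences}
Let $\Gamma=\langle g\rangle$ be a nontrivial cyclic $p$-group, and $\zeta$ a root of unity of order $|\Gamma|$. We use the category of equivariant K-correspondences, cf.\ \cite{MP}. Its objects are smooth projective varieties with a $\Gamma$-action. They may be disconnected, and the action need not be faithful. Its morphisms are
\[
\Hom(W,W'):=\rK_0^\Gamma(W\times W'),
\]
composed by convolution. Disjoint union is the direct sum, and composition is bilinear over the representation ring $R(\Gamma)$. Transposition $\alpha\mapsto\alpha^t$ reverses composition. The graph of an equivariant map $f$ defines morphisms $f_*$ and $f^*=(f_*)^t$.

For $h\in\Gamma$ and an equivariant vector bundle $\mathcal E$ on $W$, put
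\[
\ch_h(\mathcal E):=\sum_\lambda\lambda\,\ch(\mathcal E_\lambda)\in\rH^*(W^h)\otimes\bQ(\zeta),
\]
where $\mathcal E_\lambda$ is the $\lambda$-eigenbundle of $h$ on $\mathcal E|_{W^h}$. With $N$ the normal bundle of $W^h$, put $\td_h(W):=\td(W^h)/\ch_h(\lambda_{-1}N^\vee)$. The Lefschetz--Riemann--Roch theorem \cite{BFQ} says that $x\mapsto \ch_h(x)\td_h(W)$ commutes with push-forward. Applied to projections and diagonals, it shows that
\begin{align*}
\Phi_h(W)&:=\rH^*(W^h)\otimes\bQ(\zeta),\\
\Phi_h(\alpha)(v)&:=\mathrm{pr}_{2*}\bigl(\ch_h(\alpha)\cdot \mathrm{pr}_1^*(v\cdot\td_h(W))\bigr)
\end{align*}
is an additive functor. Each $\Phi_h(\alpha)$ is a $\bQ(\zeta)$-linear combination of algebraic correspondences, and $\Phi_1(\alpha)$ commutes with $\Gamma$. The map $\Phi_1(f^*)$ is the usual pull-back, and $\Phi_1(f_*)$ is the usual push-forward plus terms of higher cohomological degree.

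For a fixed simple Hodge structure $S$ we thus have functors
\[
M_g(W):=\rH^*(W^g)_S\otimes\bQ(\zeta),\qquad
M_1(W):=\rH^*(W)_S^\Gamma\otimes\bQ(\zeta).
\]
We compare them modulo $p$. Let $\fo$ be the localization of $\bZ[\zeta]$ at $(1-\zeta)$, a discrete valuation ring with residue field $\bF_p$. The classes $\ch_h(\alpha)$, for $\alpha\in\End(W)$, have bounded denominators. So for $h\in\{1,g\}$ the ring $\End(W)$ acts on $M_h(W)$ through a finitely generated abelian group, and therefore preserves an $\fo$-lattice. Let $\overline M_h(W)$ be the semisimplification of the reduction of this lattice modulo $(1-\zeta)$, as an $\End(W)$-module. By the Brauer--Nesbitt theorem, it does not depend on the lattice.

\begin{lemm}
\label{lemm:cong}
If $\Gamma$ acts trivially on $W$, then $\overline M_g(W)\cong\overline M_1(W)$ as $\End(W)$-modules.
\end{lemm}

\begin{proof}
We have $\End(W)=\rK_0(W\times W)\otimes R(\Gamma)$, and $M_g(W)=M_1(W)$ as vector spaces. An element $\sum_\chi u_\chi\otimes\chi$ acts on $M_h(W)$ by $\sum_\chi\chi(h)\Phi_1(u_\chi)$. A lattice stable under $\rK_0(W\times W)$ is thus stable under both actions. The reductions coincide, since $\chi(g)\equiv1$ modulo $(1-\zeta)$.
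\end{proof}

\subsection*{Burnside formalism}
A \emph{stratum} of $X$ is a component $F$ of $X^H$, for some $1\ne H\subseteq G$, whose generic stabilizer equals $H$. Following \cite{KTT}, we say that $X$ is in \emph{divisorial form} if it satisfies \cite[Section 3, Assumption 2]{BnG}: all stabilizers are abelian, and on each stratum every character of $H$ comes from a $G$-linearized line bundle on $X$. The subgroup of $G$ preserving $F$ then centralizes $H$. Its quotient by $H$ is a group $Y\subseteq Z_G(H)/H$, and the \emph{symbol} of $F$ is
\[
(H,Y\actsfromleft k(F),\beta),
\]
where $\beta$ lists the characters of $H$ in the normal bundle.

Divisorial form can be reached by equivariant blow-ups with smooth centers. Two $G$-birational models in divisorial form are connected by such blow-ups and their inverses, through models in divisorial form \cite[Proposition 3.6]{BnG}.

\section{Inertia groups}
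\label{sect:inertia}

Let $\Gamma=\langle g\rangle$ be as above. We call a K-correspondence \emph{static} if it factors through a variety, of any dimension, with trivial $\Gamma$-action.

\begin{lemm}
\label{lemm:static}
Suppose that $\rH^*(W^g)_S=0$, and let $\alpha\in\End(W)$ be static. Then $1$ is not an eigenvalue of $\Phi_1(\alpha)$ on $\rH^*(W)_S$.
\end{lemm}

\begin{proof}
Write $\alpha=\beta\gamma$, with $\gamma\colon W\to W_0$ and $\beta\colon W_0\to W$, where $\Gamma$ acts trivially on $W_0$. Since $M_g(W)=0$, the element $\gamma\beta$ acts as zero on $M_g(W_0)$. By Lemma~\ref{lemm:cong}, its characteristic polynomial on $M_1(W_0)$ reduces to a power of the variable modulo $(1-\zeta)$. Hence $1$ is not an eigenvalue of $\Phi_1(\gamma)\Phi_1(\beta)$ on $\rH^*(W_0)_S$. Reversing the order of the two factors does not change the nonzero eigenvalues.
\end{proof}

\begin{defi}
Let $X$ be admissible and $\delta\in\Delta(X)$. An element $g\ne1$ of $G$ of prime power order is \emph{inert at} $\delta$ if there is a static $\alpha\in\rK_0^{\langle g\rangle}(X\times X)$ such that $\Phi_1(\alpha)$ acts on $V(X)$ as the orthogonal projection onto a summand of $T(X)$ containing $T_\delta$. The \emph{inertia group} $H_\delta$ is the subgroup of $G$ generated by the elements inert at $\delta$.
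\end{defi}

We allow summands larger than $T_\delta$ so as not to depend on the Hodge conjecture for the projection onto $T_\delta$.

\begin{theo}
\label{thm:inertia}
Let $X$ be admissible, and $\varrho\colon X'\to X$ a blow-up as in \eqref{eqn:blowup}.
\begin{enumerate}
\item The group $H_\delta$ acts trivially on $T_\delta$, and $H_{h\delta}=hH_\delta h^{-1}$ for $h\in G$. In particular, $H_\delta$ is normal in $G_\delta$.
\item An indecomposable summand of $T(X)$ has the same inertia group on $X$ and on $X'$.
\item The inertia group on $X'$ of an indecomposable summand of $T(Z)$ is the generic stabilizer of $Z$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) If $\alpha$ is static for $\langle g\rangle$, then $g$ acts trivially on the image of $\Phi_1(\alpha)$. The second assertion holds by transport of structure.

For the remaining parts, fix $g\ne1$ of prime power order and put $\Gamma=\langle g\rangle$. Let $W$ be a $\Gamma$-orbit of $m$-dimensional components of the center, with exceptional divisor $\pi\colon E\to W$ and inclusion $j\colon E\to X'$. Consider the K-correspondences
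\[
\varrho^*\colon X\to X',\quad \varrho_*\colon X'\to X,\quad
u:=j_*\pi^*\colon W\to X',\quad v:=-\pi_*j^*\colon X'\to W.
\]
Each of $V(X)$, $V(X')$, $V(W)$ lies in a single cohomological degree, so the terms of higher degree in $\Phi_1$ contribute nothing on these spaces. The four correspondences therefore induce the inclusions and projections of \eqref{eqn:blowup}.

(2) Let $\delta\in\Delta(X)$. If $\alpha$ shows that $g$ is inert at $\delta$ on $X$, then $\varrho^*\alpha\varrho_*$ shows it on $X'$. Conversely, suppose that $\alpha'$ shows it on $X'$. By Lemma~\ref{lemm:unique}, $\alpha'$ induces the projection onto the sum of the summands indexed by a subset $\Delta'\subseteq\Delta(X')$ containing $\delta$. Then $\varrho_*\alpha'\varrho^*$ is static, and induces the projection corresponding to $\Delta'\cap\Delta(X)$.

(3) Let $T_\delta\subseteq T(Z)$, and let $W$ be the $\Gamma$-orbit of $Z$. If $g$ fixes $Z$ pointwise, then $W=Z$, and $uv$ is static and induces the projection onto $T(Z)$. So $g$ is inert at $\delta$.

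Conversely, suppose that $\alpha'$ shows that $g$ is inert at $\delta$. Then $v\alpha'u\in\End(W)$ is static and acts as the identity on $T_\delta$. Choose $S\in\Sigma$ occurring in $T_\delta\otimes\bQ$. By Lemma~\ref{lemm:static}, $\rH^*(W^g)_S\ne0$. As $S$ has level $m$, we get $\dim(W^g)=m$. So $g$ fixes a component of $W$ pointwise, and this component is $W=Z$.

The generic stabilizer of $Z$ is generated by its elements of prime power order, so it equals $H_\delta$.
\end{proof}

We do not have an algorithm that computes $H_\delta$ in general. The three properties above suffice for all our applications.

\section{Hodge-localized Burnside groups}
\label{sect:defn}

We define an abelian group $\Burn_n^\Sigma(G)$ along the lines of \cite[Section 3]{KTT}. The essential change is in the symbols of the third kind: the action is no longer faithful, and no relation like \textbf{(B4)} of \cite{KTT} allows its kernel to be absorbed into $H$.

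\subsection*{Generators}
There are three kinds of symbols,
\[
(H,Y\actsfromleft k(F),(b_1,b_2)),\qquad
(H,Y\actsfromleft k(F\times\bP^1),(b)),\qquad
(H,Y\actsfromleft T).
\]
\begin{itemize}
\item In the first two, $F$ is connected, smooth, and projective of dimension $m$, with $T(F)\ne0$. The group $H\subseteq G$ is abelian, the listed characters are nontrivial and generate $H^\vee$, and $Y\subseteq Z_G(H)/H$ acts faithfully.
\item In the first, we also impose \cite[Assumption 1]{BnG}. If $\widetilde Y\subseteq G$ is the preimage of $Y$, this says that every character of $H$ is afforded by a one-dimensional $k(F)$-vector space with a semilinear $\widetilde Y$-action.
\item In the third, called a \emph{Hodge symbol}, $H\subseteq G$ and $Y\subseteq N_G(H)/H$ are arbitrary. Here $T$ is an indecomposable Hodge lattice whose simple rational factors lie in $\Sigma$, and $Y$ acts by Hodge isometries, not necessarily faithfully.
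\end{itemize}
Symbols are taken up to isomorphism, conjugation by $G$, and exchange of $b_1$ and $b_2$. For decomposable $T$, the expression $(H,Y\actsfromleft T)$ means $\sum_\delta(H,Y_\delta\actsfromleft T_\delta)$, summed over representatives of the $Y$-orbits of indecomposable summands, with stabilizers $Y_\delta$.

\subsection*{Relations}
For a symbol of the first kind, abbreviate
\[
\mathfrak s(b_1,b_2):=(H,Y\actsfromleft k(F),(b_1,b_2)),\qquad
\mathfrak t:=(H,Y\actsfromleft T(F)).
\]
Put $\overline H:=\ker(b_1-b_2)$. Let $k(F)z$ be a line with a semilinear $\widetilde Y$-action affording $b_1-b_2$; it is unique up to isomorphism, by Hilbert's Theorem 90. Define
\[
\Theta:=(\overline H,\widetilde Y/\overline H\actsfromleft k(F)(z),(b_1|_{\overline H}))
\]
if $\overline H\neq1$, and $\Theta:=0$ otherwise. This is the action construction of \cite[Section 2]{BnG}. The relations are:

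\medskip
\noindent\textbf{(B1)}: $\mathfrak s(b,-b)+\mathfrak t=0$.

\medskip
\noindent\textbf{(B2)}:
$\mathfrak s(b_1,b_2)=
\begin{cases}
\Theta+\mathfrak t,&\text{if }b_1=b_2,\\
\mathfrak s(b_1,b_2-b_1)+\mathfrak s(b_2,b_1-b_2)+\Theta+\mathfrak t,&\text{if }b_1\ne b_2.
\end{cases}$

\medskip
\noindent\textbf{(B3)}: $(1,Y\actsfromleft T(F))=0$, whenever $Y\subseteq G$ acts faithfully on a connected smooth projective $F$ of dimension $m$.

\subsection*{The class of the action}
Let $X$ be admissible. A stratum is \emph{relevant} if it is birational to $F$ or to $F\times\bP^1$, where $\dim(F)=m$ and $T(F)\ne0$. For $X$ in divisorial form we put
\[
[X\actsfromright G]^\Sigma:=\sum_W(H_W,Y_W\actsfromleft k(W),\beta_W)+\sum_{\delta}(H_\delta,G_\delta/H_\delta\actsfromleft T_\delta)
\]
in $\Burn_n^\Sigma(G)$. Here $W$ runs over representatives of the $G$-orbits of relevant strata, and $\delta$ over representatives of the $G$-orbits in $\Delta(X)$.

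\section{Blow-up relations}
\label{sect:relations}

\begin{theo}
\label{thm:main}
Let $X$ and $X'$ be admissible smooth projective varieties of dimension $n\ge3$, e.g., rationally connected ones, with faithful actions of a finite group $G$, in divisorial form. If $X\sim_GX'$, then
\[
[X\actsfromright G]^\Sigma=[X'\actsfromright G]^\Sigma\quad\text{in }\Burn_n^\Sigma(G).
\]
\end{theo}

\begin{proof}
By weak factorization, we may assume that $X'$ is the blow-up of $X$ along a smooth invariant center. The strata of $X$ not contained in the center correspond to the strata of $X'$ not contained in the exceptional divisor, and have the same symbols. By Theorem~\ref{thm:inertia}(2), the summands of $T(X)$ contribute equally to both classes.

A stratum of $X'$ in the exceptional divisor is a projective bundle over a smooth subvariety of the center. If it is relevant, then a member of $\Sigma$ occurs in its cohomology. The subvariety is then an $m$-dimensional component $Z$ of the center with $T(Z)\ne0$. Likewise, a relevant stratum of $X$ in the center is such a component. It remains to compare the contributions of the $G$-orbit of each such $Z$.

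Let $H$ be the generic stabilizer of $Z$, let $Y$ be the residual group acting on $Z$, and let $b_1,b_2$ be the characters of $H$ in the normal bundle. They generate $H^\vee$. By Theorem~\ref{thm:inertia}(3), the new summands in \eqref{eqn:blowup} contribute exactly
\[
\mathfrak t=(H,Y\actsfromleft T(Z)).
\]
The divisor $E_Z$ has generic stabilizer $\ker(b_1-b_2)$. The only other subvarieties of $E_Z$ which dominate $Z$ and can be strata are the two sections given by the eigenbundles, when $b_1\ne b_2$. Their normal characters are $(b_1,b_2-b_1)$ and $(b_2,b_1-b_2)$. There are three cases, as in \cite{KTT}.

\medskip
\noindent\textbf{Case (1)}: $H=1$. No relevant stratum appears or disappears, and $\mathfrak t=0$ by \textbf{(B3)}.

\medskip
\noindent\textbf{Case (2)}: $H\ne1$ and $(b_1,b_2)=(0,b)$. Then $Z$ lies in a divisor fixed by $H$, so it is not a stratum. Since $b$ is faithful, $E_Z$ is not a stratum. One section lies in the strict transform of the fixed divisor. The other is a new stratum, with symbol $\mathfrak s(b,-b)$. The total change vanishes by \textbf{(B1)}.

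\medskip
\noindent\textbf{Case (3)}: $b_1,b_2\ne0$. Then $Z$ is a stratum of $X$, with symbol $\mathfrak s(b_1,b_2)$. On $X'$, the divisor $E_Z$ contributes $\Theta$, and both sections are strata if $b_1\ne b_2$. Together with $\mathfrak t$, these give the right side of \textbf{(B2)}.
\end{proof}

The next statement shows that Theorem~\ref{thm:main} contains \cite[Theorem 4.1]{KTT}.

\begin{prop}
\label{prop:compare}
Let $n=3$, let $\Sigma$ be maximal, and let $C$ be a curve of genus $\ge1$. There is a homomorphism $\Burn_3^\Sigma(G)\to\Burn_3^C(G)$ which sends $[X\actsfromright G]^\Sigma$ to the class $[X\actsfromright G]^C$ of \cite{KTT}, for all rationally connected $X$.
\end{prop}

\begin{proof}
Keep the symbols of the first two kinds with $F\cong C$. Send a Hodge symbol with $T\cong\rH^1(C,\bZ)$ to $(H_1,\JJ(C)\actsfromright Y/Y_1)$, where $Y_1$ is the kernel of the action on $T$ and $H_1$ is its preimage in $G$. Send all other symbols to zero.

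For a curve $F$ of positive genus, $T(F)=\rH^1(F,\bZ)$ is indecomposable and determines $F$, by the Torelli theorem. So relations with $F\not\cong C$ map to zero. Those with $F\cong C$ map to the relations of the same name in \cite{KTT}. In genus $\ge2$ this holds because $Y_1=1$, and in genus one it holds after applying their relation \textbf{(B4)}. Finally, $T(X)=\rH^3(X,\bZ)/\mathrm{torsion}$, and its summands $T_\delta$ correspond to the indecomposable factors of $\IJ(X)$.
\end{proof}

\section{Structure}
\label{sect:struct}

Let $\cH^\Sigma(G)$ be the group generated by the Hodge symbols, subject only to \textbf{(B3)}. Let $\overline{\Burn}{}_n^\Sigma(G)$ be the quotient of $\Burn_n^\Sigma(G)$ by all Hodge symbols; its relations are the usual Burnside relations.

\begin{prop}
\label{prop:split}
We have
\[
\Burn_n^\Sigma(G)\cong\overline{\Burn}{}_n^\Sigma(G)\oplus\cH^\Sigma(G).
\]
In particular, the Hodge symbols with $H\ne1$ are linearly independent.
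\end{prop}

\begin{proof}
It suffices to give a retraction $\psi\colon\Burn_n^\Sigma(G)\to\cH^\Sigma(G)$. Send a symbol of the first kind to $-(H,Y\actsfromleft T(F))$. Send a symbol of the second kind to $-2(H,Y\actsfromleft T(F))$ if $Y$ acts faithfully on the subfield $k(F)$, and to zero otherwise. Then $\psi(\Theta)=-2\mathfrak t$ if $b_1=b_2$. If $b_1\ne b_2$, then $\psi(\Theta)=0$, since $H/\overline H\neq 1$ acts trivially on $k(F)$. Thus $\psi$ respects \textbf{(B1)} and \textbf{(B2)}.
\end{proof}

Let $\cL$ be the free abelian group on the isomorphism classes of indecomposable Hodge lattices. By Lemma~\ref{lemm:unique}, each Hodge lattice $T$ has a class $[T]\in\cL$, which determines it up to isomorphism. The following extends \cite[Proposition 5.2]{KTT}.

\begin{prop}
\label{prop:G}
Let $G\ne1$ be abelian, and let $X$ be admissible, not necessarily in divisorial form. Let $F$ run over the $m$-dimensional components of $X^G$, and $D$ over the divisorial components which are birational to a product $F_D\times\bP^1$. Then
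\[
I(X):=-\sum_F[T(F)]-2\sum_D[T(F_D)]+\sum_{\delta:\,H_\delta=G}[T_\delta]\ \in\cL
\]
is a $G$-birational invariant. It vanishes if the action is linearizable or projectively linearizable.
\end{prop}

\begin{proof}
In divisorial form, $I(X)$ is the part of $\psi([X\actsfromright G]^\Sigma)$ with $H=G$. So it remains to check that $I$ is unchanged by an arbitrary equivariant blow-up with smooth center. As in the proof of Theorem~\ref{thm:main}, only the $m$-dimensional components $Z\subseteq X^G$ of the center affect the three sums. Each adds $[T(Z)]$ to the last sum. If $Z$ lies in a fixed divisor, one copy of $Z$ is added to the fixed locus. Otherwise $Z$ is replaced by two copies of $Z$, or by $E_Z$. In each case $I$ is unchanged.

For an action on $\bP^n$, the components of the fixed locus are linear subspaces, and all terms vanish.
\end{proof}

\begin{coro}
\label{coro:lin}
Suppose that the $G$-action on $X$ is linearizable or projectively linearizable. Let $\Sigma$ be maximal, and let $A\subseteq G$ be a nontrivial abelian subgroup. Then every divisorial component $D$ of $X^A$ is birational to a product $F_D\times\bP^1$. With $F$ running over the components of $X^A$ of codimension $2$, the Hodge lattice
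\[
\bigoplus_FT(F)\oplus\bigoplus_DT(F_D)^{\oplus2}
\]
is isomorphic to a summand of $T(X)$ on which $A$ acts trivially. In particular, \eqref{eqn:CKK} holds for every $g\in G$.
\end{coro}

\begin{proof}
Consider an equivariant weak factorization of $X\dashrightarrow\bP^n$. Either $D$ is contracted at some step, and is then ruled, or it becomes an $A$-fixed hyperplane. The assertion on lattices follows from $I(X)=0$, for the group $A$, and Theorem~\ref{thm:inertia}(1).

Take $A=\langle g\rangle$. On the left side of \eqref{eqn:CKK}, a component $F$ contributes $p_g(F)$, a component $D$ contributes
\[
h^{m,0}(D)+h^{m+1,1}(D)=2p_g(F_D),
\]
and smaller components contribute nothing. The total is the Hodge number $h^{m,0}$ of the displayed lattice, which is at most $h^{n-1,1}(X)$.
\end{proof}

\section{Stable birationality}
\label{sect:stable}

The class $I(X)$ is not a stable invariant, see Example~\ref{exam:chatelet}. A statement about rational Hodge structures does survive stabilization. It requires no admissibility hypothesis.

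\begin{theo}
\label{thm:stable}
Let $\Gamma=\langle g\rangle$ be a nontrivial cyclic $p$-group, acting faithfully on smooth projective varieties $X$ and $X'$ of dimension $n$ which are stably $\Gamma$-birational. Let $S$ be a simple Hodge structure.
\begin{enumerate}
\item If $S$ has level $n-1$, then $\mu_S(\rH^*(X^g))=\mu_S(\rH^*(X'^g))$.
\item If $S$ has level $n-2$, then
\[
\mu_S(\rH^*(X^g))\le\mu_S(\rH^*(X'^g))+\mu_S(\rH^*(X)^\Gamma).
\]
\end{enumerate}
In particular, the sum of the geometric genera of the divisorial components is the same for $X^g$ and $X'^g$.
\end{theo}

Let $\fa\subset R(\Gamma)$ be the augmentation ideal. Let $\cI$ be the ideal of K-correspondences which factor through a variety of dimension $\le m$.

\begin{prop}
\label{prop:factor}
Under the hypotheses of Theorem~\ref{thm:stable}, there are K-correspondences $\alpha\colon X\to X'$ and $\beta\colon X'\to X$, and an integer $c$ prime to $p$, such that
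\[
c\cdot\id_X-\beta\alpha\in\cI+\fa\,\End(X).
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Choose a smooth projective $W$ with equivariant birational morphisms to $X\times\bP^r$ and $X'\times\bP^r$. Let $f\colon W\to X$ and $f'\colon W\to X'$ be the projections. The strict transform of a general $X\times\{\mathrm{pt}\}$ is $\Gamma$-stable. Its degrees over $X$ and $X'$ are $(1,a)$ for some $a$, where a nondominant map has degree $0$. Similarly, $X'\times\{\mathrm{pt}\}$ gives degrees $(a',1)$. At least one of the pairs
\[
(1,a),\qquad (a',1),\qquad (1+a',a+1)
\]
has both entries prime to $p$. Taking equivariant resolutions, and a disjoint union in the third case, we find a smooth projective $X''$ of pure dimension $n$ and an equivariant map $i\colon X''\to W$ such that $q:=fi$ and $q':=f'i$ have degrees $d$ and $d'$ prime to $p$. Put
\[
\alpha:=q'_*q^*,\qquad \gamma:=dd'\,\id_X-\alpha^t\alpha.
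\]
Then $\gamma^t=\gamma$.

\medskip
\noindent\textbf{Step 2.} We claim that $\gamma$ vanishes on $U\times X$, for some dense invariant open $U\subseteq X$. Put $K:=k(X)^\Gamma$. For a smooth projective $\Gamma$-variety $B$, let
\[
{}^\tau\!B:=(\mathrm{Spec}\,k(X)\times B)/\Gamma
\]
be its twist, which is smooth and projective over $K$. Restriction gives a map
\[
\Hom(X,B)\to\varinjlim_U\rK_0^\Gamma(U\times B)=\rK_0({}^\tau\!B),
\]
compatible with pull-back and push-forward in $B$. It sends $\id_X$ to the class of a $K$-point $\eta$ of ${}^\tau\!X$, and $\alpha^t\alpha$ to $q_*q'^*q'_*q^*[\eta]$.

The natural map $\CH_0\to\rK_0$ commutes with push-forward. It also commutes with $q^*$ and $q'^*$, since a zero-cycle can be moved into the dense open set over which the map in question is finite and flat. So we may compute in the groups $\CH_0$ of the twists. There, $f_*$ and $f'_*$ are isomorphisms, by the projective bundle formula and the birational invariance of $\CH_0$ \cite[Example 16.1.11]{Ful}. From $f_*i_*q^*=q_*q^*=d$ we get $i_*q^*=d\,(f_*)^{-1}$. Hence, by symmetry,
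\[
q'_*q^*=d\,f'_*(f_*)^{-1},\qquad q_*q'^*=d'f_*(f'_*)^{-1}.
\]
The composite is $dd'$, which proves the claim.

\medskip
\noindent\textbf{Step 3.} We claim that $\gamma\gamma^t\in\cI+\fa\,\End(X)$. After shrinking $U$, choose an equivariant birational morphism $\pi\colon\widetilde X\to X$, with $\widetilde X$ smooth and projective, such that the complement $D$ of $\pi^{-1}(U)$ is a simple normal crossing divisor in which each $\Gamma$-orbit of components is smooth \cite{RY}. Let $j_s\colon D_s\to\widetilde X$ be the inclusions of these orbits.

The class $\gamma\pi_*=(\pi\times\id)^*\gamma$ vanishes on $\pi^{-1}(U)\times X$. By the localization sequence \cite{Tho}, it comes from equivariant coherent sheaves on $D\times X$. Each of these has a finite filtration with quotients coming from the $D_s\times X$. Thus $\gamma\pi_*=\sum_s\gamma_sj_s^*$ for some $\gamma_s\colon D_s\to X$. Since $\pi_*\pi^*=\id_X$,
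\[
\gamma\gamma^t=(\gamma\pi_*)(\gamma\pi_*)^t=\sum_{s,s'}\gamma_s\,j_s^*j_{s'*}\,\gamma_{s'}^t.
\]
For $s\ne s'$, transversality shows that $j_s^*j_{s'*}$ factors through $D_s\cap D_{s'}$, so it lies in $\cI$.

For $s=s'$ it is multiplication by $1-[N^\vee]$, where $N$ is the normal bundle of $D_s$. The generic stabilizer of $D_s$ acts on $N^\vee$ by a character, which we extend to a character $\chi$ of $\Gamma$. By Hilbert's Theorem 90, $N^\vee\cong\cO\otimes\chi$ on a dense invariant open subset of $D_s$. So $\chi-[N^\vee]$ comes from a closed invariant subset of dimension $\le m$. By localization, equivariant resolution, and induction on dimension, it has the form $e_*\xi$, where $e\colon B\to D_s$ is equivariant, $B$ is smooth projective of dimension $\le m$, and $\xi\in\rK_0^\Gamma(B)$. Multiplication by $e_*\xi$ is the composite $e_*\circ\xi\circ e^*$, which lies in $\cI$. Since
\[
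1-[N^\vee]=(1-\chi)+e_*\xi,\qquad 1-\chi\in\fa,
\]
the claim follows.

Finally, $\gamma\gamma^t=\gamma^2=(dd')^2\id_X-\beta\alpha$, with $\beta:=(2dd'\,\id_X-\alpha^t\alpha)\alpha^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:factor},
\begin{equation}
\label{eqn:factor}
c\cdot\id_X=\beta\alpha+\theta+\nu,
\end{equation}
where $\nu\in\fa\,\End(X)$ and $\theta$ factors through some $Z$ of dimension $\le m$. Write $Z=Z_0\sqcup Z_1$, where $Z_0$ is the union of the components fixed pointwise by $g$. Then $\dim(Z_1^g)<m$, so $M_g(Z_1)=0$. Put
\[
W:=X\sqcup X'\sqcup Z_0\sqcup Z_1,\qquad \Lambda:=\End(W),
\]
and let $\epsilon,\epsilon',\epsilon_0,\epsilon_1\in\Lambda$ be the corresponding idempotents. For $h\in\{1,g\}$ and a simple $\Lambda$-module $L$, let $n_h(L)$ be the multiplicity of $L$ in $\overline M_h(W)$. Then
\begin{equation}
\label{eqn:count}
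\dim M_h(X)=\sum_Ln_h(L)\dim_{\bF_p}(\epsilon L),
\end{equation}
and similarly for $X'$. Suppose that $n_g(L)>0$. Then $\epsilon_1L=0$. Also $\fa L=0$, because a character $\chi$ acts on $M_g(W)$ by the scalar $\chi(g)$. There are two possibilities.

If $\epsilon_0L=0$, then $\theta$ and $\nu$ act as zero on $L$. By \eqref{eqn:factor}, the map $\alpha\colon\epsilon L\to\epsilon'L$ is injective. So the terms of this type in \eqref{eqn:count}, for $h=g$, add up to at most $\dim M_g(X')$.

If $\epsilon_0L\ne0$, then $\epsilon_0L$ is a simple module over $\epsilon_0\Lambda\epsilon_0=\End(Z_0)$, and it determines $L$, as holds for any idempotent in a ring. Multiplication by $\epsilon_0$ is exact, so $n_h(L)$ is the multiplicity of $\epsilon_0L$ in $\overline M_h(Z_0)$. Lemma~\ref{lemm:cong} gives $n_g(L)=n_1(L)$. So the terms of this type add up to at most $\dim M_1(X)$.

Dividing by $\dim(S)$, we obtain (2). If $S$ has level $n-1$, then $M_g(Z_0)=0$, and the second possibility does not occur. So $\dim M_g(X)\le\dim M_g(X')$, and (1) follows by symmetry. The last assertion holds because the sum of the geometric genera is $h^{n-1,0}(X^g)$, which depends only on the simple factors of level $n-1$.
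\end{proof}

\begin{coro}
\label{coro:stable}
Suppose that the $G$-action on $X$ is stably linearizable, and let $g\ne1$ have prime power order. Then every divisor in $X^g$ has $p_g=0$, and
\begin{equation}
\label{eqn:stable}
\mu_S(\rH^*(X^g))\le\mu_S(\rH^*(X)^{\langle g\rangle})
\end{equation}
for every simple $S$ of level $\ge n-2$. In particular, \eqref{eqn:CKK} holds for $g$.
\end{coro}

\begin{proof}
By the no-name lemma, all faithful linear actions of $\langle g\rangle$ on projective spaces are stably birational. Apply Theorem~\ref{thm:stable} with $X'=\bP^n$.
\end{proof}

\section{Applications}
\label{sect:appl}

From now on $\Sigma$ is maximal. As in \cite{KTT}, we treat groups of order $2$ and $3$.

\subsection*{Involutions}
Let $G=\langle\iota\rangle$ have order $2$. We begin with fixed curves of genus one.

\begin{exam}
\label{exam:strict}
Let $Q\subset\bP^4$ be a smooth intersection of two diagonal quadrics, and let $\iota$ change the sign of one coordinate. Its fixed locus is an elliptic curve $E$. Put $X=Q\times\bP^1$, with trivial action on $\bP^1$. Then $\IJ(X)=0$ and $X^G=E\times\bP^1$. The class $[X\actsfromright G]^C$ vanishes for every $C$: trivially for $C\not\cong E$, and by \cite[Example 4.2]{KTT} for $C\cong E$. However,
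\[
I(X)=-2[\rH^1(E,\bZ)]\ne0.
\]
So Theorem~\ref{thm:main} is strictly stronger than \cite[Theorem 4.1]{KTT}, already for involutions of threefolds.
\end{exam}

\begin{exam}
Let $X\subset\bP^5$ be given by $\sum_{i=1}^6x_i^2=\sum_{i=1}^6\lambda_ix_i^2=0$, with distinct $\lambda_i$, and let $\iota$ change the signs of $x_5$ and $x_6$. The threefold $X$ is rational, and $\IJ(X)=\JJ(C)$ for the genus $2$ curve $C\colon y^2=\prod_i(t-\lambda_i)$. The fixed locus is the elliptic curve $E=\{x_5=x_6=0\}$. Since $\JJ(C)$ is indecomposable, Corollary~\ref{coro:lin} recovers nonlinearizability, cf.\ \cite{HT}.

Corollary~\ref{coro:stable} shows that the action is not \emph{stably} linearizable whenever $E$ is not an isogeny factor of $\JJ(C)$, e.g., whenever $\JJ(C)$ is simple. Here $\mathrm{Pic}(X)=\bZ$, so the obstruction of \cite{BP} vanishes.
\end{exam}

\begin{exam}
\label{exam:jonq}
Let $P(t_1,\dots,t_{n-1})$ be a polynomial of degree $2d$, with $d\ge n$, defining a smooth hypersurface in $\bP^{n-1}$. The involution
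\[
(t,x)\mapsto(t,P(t)/x)
\]
in $\Cr_n$ is regular on the smooth conic bundle $x_1x_2=Px_0^2$ over $\bP^{n-1}$, where it exchanges $x_1$ and $x_2$. Its fixed locus is the double cover $x^2=P$, with $p_g=\binom{d-1}{n-1}>0$. By Theorem~\ref{thm:stable}, involutions with different $d$ are not stably conjugate. Moreover, none of them is stably birational to an action on a variety $W$ of dimension $<n$, since the fixed components of $W\times\bP^{n-\dim(W)}$ have $p_g=0$.
\end{exam}

The next two examples show the limits of Theorem~\ref{thm:stable}.

\begin{exam}
Inequality \eqref{eqn:stable} fails in level $n-3$, even for linearizable actions. Let $n\ge4$, and form the conic bundle $Z=\{x_1x_2=Px_0^2\}$ as above, now over $\bP^{n-3}$. It is a divisor in a $\bP^2$-bundle $W$, on which exchanging $x_1$ and $x_2$ is linearizable. Let $X$ be the blow-up of $W\times\bP^1$ along $Z\times\{0\}$. In the Grothendieck ring of varieties,
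\[
[Z]=[\bP^{n-3}\times\bP^1]+[\bA^1][\{P=0\}].
\]
So $\rH^*(Z)$ and $\rH^*(X)$ have level $\le n-4$. On the other hand, the fixed divisor $\{x_1=x_2\}\times\bP^1$ is blown up along $Z^G\times\{0\}$, which has dimension $n-3$ and $p_g>0$. So $\rH^*(X^G)$ has a simple factor of level $n-3$.
\end{exam}

\begin{exam}
\label{exam:chatelet}
We exhibit a stably linearizable involution of a threefold with $I(X)\ne0$, for which the numerical invariant of \cite[Proposition 5.2]{KTT} is also nonzero for some curve. Thus Corollary~\ref{coro:lin} does not extend to stably linearizable actions.

Let $d$ be large and even, and let $u,v\in k[t]$ be general of degrees $2d$ and $3d$. Put $P=x^3+u(t)x+v(t)$, with discriminant $a(t)$. Consider the threefold
\[
y^2-a(t)z^2=P(x,t),\qquad \iota\colon(y,z)\mapsto(-y,-z),
\]
and let $X$ be a smooth projective equivariant model. We use the two main results of \cite{BCSS}. First, over a field of characteristic zero, the surface $y^2-az^2=f(x)$ is stably rational if $f$ is an irreducible cubic of discriminant $a$. Second, $\IJ(X)$ is not a product of Jacobians, as a principally polarized abelian variety; this is how the irrationality of $X$ is proved there.

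Adjoin a variable $s$ with $\iota(s)=-s$. The field $k(X)(s)=k(X)(sy)$ is that of $X\times\bP^1$, with trivial action on $\bP^1$. Its invariant subfield is the function field, over $K=k(t,s^2)$, of the surface
\[
(sy)^2-a(sz)^2=s^2P.
\]
The cubic $s^2P$ is irreducible over $K$ and has discriminant $a$ up to a square, so this surface is stably rational over $K$. After adjoining further invariant variables, $k(X)(s)$ is thus generated over $k(t,s)$ by algebraically independent invariants. So the action is stably linearizable.

We now choose the model. Compactify the $(x,t)$-plane to the Hirzebruch surface $\bF_d$. The curve $C=\{P=0\}$ is smooth of genus $3d-2$, disjoint from the section $\sigma=\{x=\infty\}$, and simply tangent to the $6d$ fibers $f_i$ over the zeros of $a$. Modulo $2$, the divisors of $P$ and $a$ are $C+\sigma$ and $\sum f_i$. Blow up twice at each tangency. Both functions vanish to order $1$ on the first exceptional curve $e_i$, and to order $2$ on the second. Rescaling the variables, we obtain a conic bundle
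\[
X\colon\quad c_1y^2+c_2z^2+c_3w^2=0,
\]
where $c_1$, $c_2$, $c_3$ cut out the smooth divisors $\sum e_i$, $\sum f_i$, $C+\sigma$. These meet transversally, so $X$ is smooth. The involution is $w\mapsto-w$. Its fixed locus consists of copies of $C$ and $\sigma$, and the surface $\{w=0\}$. The latter is birational to $C'\times\bP^1$, where $C'$ is the hyperelliptic curve of genus $3d-1$ with function field $k(t,\sqrt a)$.

By the Leray spectral sequence, $\rH^3(X)$ is the sum of the anti-invariant parts of $\rH^1$ of the double covers of the components of the discriminant. The covers of $e_i$ and $f_i$ have at most two branch points and contribute nothing. The cover of $\sigma$ is $C'$. The cover of $C$ has $6d$ branch points, so its Prym variety has dimension $6d-3$. Hence
\[
\dim\IJ(X)=9d-4=\dim\bigl(\JJ(C)\times\JJ(C')^2\bigr).
\]
Suppose that $I(X)=0$, or that the invariant of \cite[Proposition 5.2]{KTT} vanishes for both $C$ and $C'$. Then $\JJ(C)\times\JJ(C')^2$ is a principally polarized factor of $\IJ(X)$, hence all of it. This contradicts \cite{BCSS}.
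\end{exam}

\subsection*{Actions of $\bZ/3\bZ$}
Nonlinearizability of the following actions is known for $n=3$, see \cite{CKK} and \cite[Example 6.4]{KTT}. For $n\ge4$ it is obtained in \cite{CKK} conditionally on the Chen--Ruan blow-up formula.

\begin{exam}
Let $P(t_1,\dots,t_m)$ be any polynomial of degree $3d$, with $2d\ge n-1$, defining a smooth hypersurface $B\subset\bP^m$. Let $G=\bZ/3\bZ$ act on the rational $n$-fold
\[
x_1x_2x_3=P(t_1,\dots,t_m)
\]
by cyclic permutation of the $x_i$. We claim that the action is not stably linearizable.

As is done in \cite{KTT} for $m=1$, we write $x_i=u_i/v_i$ and compactify to
\[
u_1u_2u_3=Pv_1v_2v_3
\]
in the fiber product over $\bP^m$ of three copies of $\bP(\cO(d)\oplus\cO)$. The singular locus consists of three disjoint copies of $B$, namely $\{P=u_1=u_2=v_3=0\}$ and its translates. The local equation along the first is $u_1u_2=Pv_3$. Blowing up this locus gives a smooth projective model $X$, whose exceptional divisors are Zariski locally trivial $\bP^1\times\bP^1$-bundles over $B$.

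The singular model is a Zariski locally trivial fibration over $\bP^m\setminus B$, and also over $B$, with fibers that are disjoint unions of tori. So the class of $X$ in the Grothendieck ring is a combination of $1$ and $[B]$, with coefficients that are polynomials in $[\bA^1]$. Hence $\rH^*(X)$ has level $\le m-1$, and the right side of \eqref{eqn:CKK} is zero.

The fixed locus is the smooth triple cover $F\colon x^3=P$ of $\bP^m$. Its canonical bundle is the pull-back of $\cO(2d-m-1)$, so $p_g(F)>0$. The claim follows from Corollary~\ref{coro:stable}.
\end{exam}

\end{document}
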